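\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ques}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\val}{val}
\newcommand\tf{\widetilde{f}}
\newcommand\g{\mathfrak{g}}
\newcommand\hR{\mathfrak{h}_{\mathbb{R}}}
\newcommand\MV{\mathcal{MV}}
\newcommand\cT{\mathcal{T}}
\newcommand\cL{\mathcal{L}}
\newcommand\cY{\mathcal{Y}}
\newcommand\pr[2]{\langle #1,#2\rangle}

\begin{document}

\title[The Anderson-Mirkovi\'c conjecture in all types]{The Anderson-Mirkovi\'c conjecture for Mirkovi\'c-Vilonen polytopes in all finite types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Anderson and Mirkovi\'c predicted that the Kashiwara operator $\tf_j$ on Mirkovi\'c-Vilonen polytopes equals an operator $AM_j$ defined by a reflection. Jiang and Sheng proved the inclusion $AM_j(P)\subseteq\tf_j(P)$ and left equality open in types $D$ and $E$. We decide the conjecture at every node of every Dynkin diagram: $AM_j=\tf_j$ if and only if the type is $A$ or $\alpha_j$ is the only simple root of its length. Hence the full conjecture is true exactly in types $A$, $B_2$ and $G_2$. We also find all chamber weights at which Kamnitzer's type $A$ formula for $\tf_j$ remains valid, give a sharp bound for its error at the others, and correct it in type $D$. The proofs rest on the positivity of generalized minors.
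\end{abstract}

\maketitle

\section{Introduction}

Under the geometric Satake correspondence, the Mirkovi\'c-Vilonen (MV) cycles in the affine Grassmannian of a reductive group give bases of the irreducible representations of the Langlands dual group \cite{MV}. Their moment polytopes, the MV polytopes, were introduced by Anderson \cite{An}. Kamnitzer characterized them by the tropical Pl\"ucker relations and matched them with Lusztig's canonical basis \cite{Kam2}. In this way the set $\MV$ of MV polytopes becomes a model of the crystal $B(\infty)$.

The Kashiwara operator $\tf_j$ fixes the vertices of a polytope indexed by one half of the Weyl group, and moves the lowest vertex by a simple coroot. The other vertices must be found by solving tropical Pl\"ucker relations one after another. Anderson and Mirkovi\'c proposed a shortcut: reflect some of the fixed vertices, and take the smallest pseudo-Weyl polytope $AM_j(P)$ compatible with these data. The Anderson-Mirkovi\'c (AM) conjecture asserts that $AM_j(P)=\tf_j(P)$.

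Kamnitzer \cite{Kam1} established the conjecture in type $A$, by means of a two-term formula for the position of each facet of $\tf_j(P)$, and disproved it in type $C_3$. Saito \cite{Sai} found a second proof in type $A$. Naito and Sagaki \cite{NS} obtained modified statements in types $B$ and $C$ by folding. The strongest general result known to us is due to Jiang and Sheng \cite{JS}. Using preprojective algebras \cite{BK}, they showed that $AM_j(P)\subseteq\tf_j(P)$ in every type, and that Kamnitzer's formula is correct at each chamber weight $\gamma$ with $\pr{h_j}{\gamma}=1$. They also found a polytope of type $D_4$ for which the formula is wrong although $AM_j(P)=\tf_j(P)$, and they left the conjecture open in types $D$ and $E$. This leads to the following problem.

\begin{ques}
For which simple Lie algebras and which nodes $j$ is the inclusion $AM_j(P)\subseteq\tf_j(P)$ always an equality? At which chamber weights is Kamnitzer's formula always correct?
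\end{ques}

We answer both parts. Equality holds for all $P$ if and only if the type is $A$ or $\alpha_j$ is the only simple root of its length (Theorem \ref{thm main}). Thus the conjecture is false at every node in types $D$, $E$ and $F_4$, while it is true in type $G_2$ and at the short node in type $B$. Outside type $G_2$, the formula fails at $\gamma$ precisely when $h_j$ is the sum of two coroots which have the same length as $h_j$ and are positive on $\gamma$ (Theorem \ref{thm weights}). We also complement the inclusion of Jiang and Sheng by a sharp estimate in the opposite direction (Theorem \ref{thm bound}), and we give a closed formula for $\tf_j$ in type $D$ (Theorem \ref{thm D}).

The proof has two steps. Taking the Minkowski sum with a large Weyl polytope shows that the conjecture at a node $j$ is equivalent to Kamnitzer's formula for all polytopes, although the two are not equivalent for a single polytope. Next, by lifting MV polytopes to totally positive elements of a unipotent group, we turn the formula into a system of inequalities along the $\alpha_j$-string through $\gamma$ in a fundamental representation. These inequalities can be analysed with subsystems of rank two.

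Section \ref{sec MV} reviews MV polytopes. Section \ref{sec results} contains the statements and the first step. The second step is carried out in Section \ref{sec minors}. In Section \ref{sec split} we treat the chamber weights where the formula fails, and in Section \ref{sec nonsplit} those where it holds.

\section{MV polytopes and their crystal structure}\label{sec MV}

\subsection{Notations}
Let $\g$ be a complex simple Lie algebra with Chevalley generators $e_i,f_i,h_i$, where $i\in I=\{1,\dots,r\}$, and let $G$ be the simply connected group with Lie algebra $\g$. We write $\alpha_i$ and $\varpi_i$ for the simple roots and fundamental weights, numbered as in \cite{Bou}. Let $\hR=\bigoplus_i\mathbb{R}h_i$, and let $\rho^\vee$ be half the sum of the positive coroots. The Weyl group $W$ has simple reflections $s_i$ and longest element $w_0$. The set of \emph{chamber weights} is $\Gamma=\{w\varpi_i\mid w\in W,\ i\in I\}$. For $j\in I$ put
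\[
\Gamma^j=\{\gamma\in\Gamma\mid\pr{h_j}{\gamma}\le0\},\qquad
\Gamma_j=\{\gamma\in\Gamma\mid\pr{h_j}{\gamma}>0\}.
\]
By \cite[Lemma 3.8]{JS}, these agree with the sets used in \cite{Kam1}. Whenever a pair $(j,\gamma)$ is under discussion, we set
\[
n=\pr{h_j}{\gamma}.
\]

\subsection{MV polytopes}
We follow \cite{Kam2}. If a collection of integers $M=(M_\gamma)_{\gamma\in\Gamma}$ satisfies the \emph{edge inequalities}
\begin{equation}\label{eq edge}
M_{w\varpi_i}+M_{ws_i\varpi_i}+\sum_{k\ne i}\pr{h_k}{\alpha_i}M_{w\varpi_k}\le0\qquad(w\in W,\ i\in I),
\end{equation}
then $P(M)=\{x\in\hR\mid\pr{x}{\gamma}\ge M_\gamma\text{ for all }\gamma\in\Gamma\}$ is called a \emph{pseudo-Weyl polytope}. Its vertices are the points $\mu_w$ determined by $\pr{\mu_w}{w\varpi_i}=M_{w\varpi_i}$, and its edges are parallel to coroots. The support function $m_P(\theta)=\min_{x\in P}\pr{x}{\theta}$ of $P=P(M)$ is linear on each Weyl chamber, and $m_P(\gamma)=M_\gamma$ for $\gamma\in\Gamma$.

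To each triple $(w,i,k)$ with $i,k$ adjacent, $ws_i>w$ and $ws_k>w$ are attached \emph{tropical Pl\"ucker relations}. For a simple bond there is the single relation
\begin{equation}\label{eq TP}
M_{ws_i\varpi_i}+M_{ws_k\varpi_k}=\min\{M_{w\varpi_i}+M_{ws_is_k\varpi_k},\ M_{ws_ks_i\varpi_i}+M_{w\varpi_k}\}.
\end{equation}
In general they are obtained from the subtraction-free identities between generalized minors in \cite[Corollary 6.6]{BZ1} by replacing $(+,\times)$ with $(\min,+)$. See also \cite[Theorem 1.16]{FZ}, and \cite[(4.8)--(4.11)]{BZ1} for $G_2$. We use two features of these relations.
\begin{itemize}
\item They involve only the $M_{wu\varpi_i}$ and $M_{wu\varpi_k}$ with $u\in\langle s_i,s_k\rangle$, and their shape depends only on the bond.
\item They are homogeneous. All terms of a relation contain the same number of chamber weights from each $W$-orbit, and these chamber weights have the same sum.
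\end{itemize}

Let $\cT$ be the set of all collections of integers satisfying the tropical Pl\"ucker relations. If $M\in\cT$ also satisfies \eqref{eq edge}, then $P(M)$ is an \emph{MV polytope} and $M$ is its \emph{Berenstein-Zelevinsky (BZ) datum}. We denote by $\MV$ the set of MV polytopes with $\mu_{w_0}=0$.

\subsection{The crystal structure}

\begin{thm}[\cite{Kam2}; \cite{Kam1}, Theorem 3.5]\label{thm Kam}
The set $\MV$ is a crystal isomorphic to $B(\infty)$ for the Langlands dual of $\g$. For $P(M)\in\MV$, the polytope $\tf_j(P(M))$ is the unique MV polytope $P(M')$ such that
\begin{equation}\label{eq f}
M'_{\varpi_j}=M_{\varpi_j}-1,\qquad M'_\gamma=M_\gamma\quad\text{for all }\gamma\in\Gamma^j.
\end{equation}
\end{thm}

In particular the $\tf_j$ are injective, and they generate $\MV$ from the point $\{0\}$.

\section{The Anderson-Mirkovi\'c conjecture and the main results}\label{sec results}

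\subsection{The conjecture}
Let $P=P(M)\in\MV$ have vertices $\mu_w$, and put
\[
c_j(M)=M_{\varpi_j}-M_{s_j\varpi_j}-1.
\]
Then $AM_j(P)$ is defined as the smallest pseudo-Weyl polytope $Q$ such that, writing $\mu'_w$ for its vertices,
\begin{enumerate}
\item[(i)] $\mu'_w=\mu_w$ whenever $s_jw<w$;
\item[(ii)] $\mu'_e=\mu_e-h_j$;
\item[(iii)] $\mu_w\in Q$ whenever $s_jw>w$;
\item[(iv)] $s_j\mu_w+c_j(M)h_j\in Q$ whenever $s_jw<w$ and $\pr{\mu_w}{\alpha_j}\ge c_j(M)$.
\end{enumerate}
We say that \emph{the AM conjecture holds at $j$} if, for every $P\in\MV$, this smallest polytope exists and equals $\tf_j(P)$.

Throughout, $M'$ denotes the BZ datum of $\tf_j(P)$, and $M''$ denotes the collection given by Kamnitzer's formula
\begin{equation}\label{eq formula}
M''_\gamma=\begin{cases}
M_\gamma&\text{if }\gamma\in\Gamma^j,\\
\min\{M_\gamma,\ M_{s_j\gamma}+c_j(M)\pr{h_j}{\gamma}\}&\text{if }\gamma\in\Gamma_j.
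\end{cases}
\end{equation}

\begin{prop}[\cite{Kam1}, Proposition 5.3]\label{prop Kam}
If $M''$ satisfies \eqref{eq edge}, then $AM_j(P)=P(M'')$.
\end{prop}

\subsection{Main results}

\begin{thm}\label{thm main}
The AM conjecture holds at $j$ if and only if $\g$ is of type $A$ or $\alpha_j$ is the only simple root of its length. In every other case there are infinitely many $P\in\MV$ for which $AM_j(P)$ exists, is strictly contained in $\tf_j(P)$, and is not an MV polytope.
\end{thm}

The nodes at which the conjecture holds are therefore as follows.
\[
\begin{array}{c|c|c}
A_r,\ B_2,\ G_2& B_r,\ C_r\ (r\ge3)& D_r\ (r\ge4),\ E_6,\ E_7,\ E_8,\ F_4\\ \hline
\text{all }j& j=r\text{ only}&\text{none}
\end{array}
\]
Among the positive cases, type $A$ is Kamnitzer's theorem, the node $r$ of $C_r$ is covered by \cite[Theorem 3.5]{JS}, and $B_2$ can be read off from the relations listed in \cite{Kam2}.

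Theorem \ref{thm main} will be deduced from a statement about one facet at a time. Let $\gamma\in\Gamma_j$. Call the pair $(j,\gamma)$ \emph{exact} if $M'_\gamma=M''_\gamma$ for every $P(M)\in\MV$. Call it \emph{split} if $h_j=h+h'$ for two coroots $h,h'$ of the same length as $h_j$ with $\pr{h}{\gamma}>0$ and $\pr{h'}{\gamma}>0$.

\begin{thm}\label{thm weights}
In type $G_2$ every pair $(j,\gamma)$ is exact. In all other types, $(j,\gamma)$ is exact if and only if it is not split. In particular, for simply-laced $\g$ the pair is exact if and only if $\pr{h_j}{\gamma}=1$.
\end{thm}

The error at the remaining chamber weights is bounded independently of $P$.

\begin{thm}\label{thm bound}
For all $P(M)\in\MV$, $j\in I$ and $\gamma\in\Gamma_j$,
\[
0\le M''_\gamma-M'_\gamma\le\pr{h_j}{\gamma}-1.
\]
\end{thm}

\begin{rem}
The left inequality is the form in which Jiang and Sheng prove $AM_j(P)\subseteq\tf_j(P)$; see \cite[Remark 3.10]{JS}. The case $n=1$ of the right inequality is \cite[Theorem 3.5]{JS}. We show in Section \ref{subsec example} that the right inequality is attained for every possible value of $n$.
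\end{rem}

Finally let $\g$ be of type $D_r$, with the usual orthonormal basis $\epsilon_1,\dots,\epsilon_r$. Write $\alpha_j=\eta+\eta'$, where $(\eta,\eta')=(\epsilon_j,-\epsilon_{j+1})$ for $j<r$ and $(\eta,\eta')=(\epsilon_{r-1},\epsilon_r)$ for $j=r$. The chamber weights are the spin weights $\frac12(\pm\epsilon_1\pm\dots\pm\epsilon_r)$ and the nonzero signed sums of at most $r-2$ distinct $\epsilon_x$. If $\theta$ is a signed sum of all basis vectors but $\epsilon_x$, we put, for any collection $M$,
\[
M_\theta=M_{(\theta+\epsilon_x)/2}+M_{(\theta-\epsilon_x)/2}.
\]
Here $n\le2$, and only the case $n=2$ needs a new formula. In that case $\gamma$ is a signed sum containing $\eta$ and $\eta'$.

\begin{thm}\label{thm D}
Let $\g$ be of type $D_r$, let $P(M)\in\MV$ and let $\pr{h_j}{\gamma}=2$. Let $x_1<\dots<x_q$, $q\ge2$, be the positions of the zero coordinates of $\gamma$.

{\rm(1)} If $x_q>j$, then with $\epsilon=\epsilon_{x_q}$,
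\[
M'_\gamma=\min\{M''_{\gamma-\eta'}+M''_{\gamma-\eta+\epsilon},\ M''_{\gamma-\eta}+M''_{\gamma-\eta'+\epsilon}\}-M_{\gamma-\alpha_j+\epsilon}.
\]

{\rm(2)} Suppose that $x_q<j$. For $s,t\ge0$ with $s+t\le q$ put
\[
\gamma_{s,t}=\gamma+(\epsilon_{x_1}+\dots+\epsilon_{x_s})-(\epsilon_{x_{q-t+1}}+\dots+\epsilon_{x_q}),\qquad A_{s,t}=M''_{\gamma_{s,t}-\eta'},
\]
and for $s+t\le q-2$ put $E_{s,t}=A_{s+1,t}+A_{s,t+1}-A_{s,t}-A_{s+1,t+1}$. Then
\[
M'_\gamma=A_{0,0}+\min_\pi\bigl\{E_{\pi_0}+\dots+E_{\pi_{q-2}}+M''_{\gamma_{\pi_{q-1}}}-A_{\pi_{q-1}}\bigr\},
\]
where $\pi=(\pi_0,\dots,\pi_{q-1})$ runs over the lattice paths that start at $\pi_0=(0,0)$ and have steps $(1,0)$ and $(0,1)$.
\end{thm}

For split pairs in the other types we do not give a closed formula in terms of $M$ alone. There, \eqref{eq nu} and \eqref{eq string} below compute $M'_\gamma$ from a sequence of Kashiwara operators producing $P$.

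\subsection{A reduction to Kamnitzer's formula}\label{subsec reduction}
Let $\cL$ be the group of collections of integers of the form
\[
L_{w\varpi_i}=m_i+\pr{\lambda}{w\varpi_i}\qquad(m_i\in\mathbb{R},\ \lambda\in\hR).
\]
By homogeneity, $\cT+\cL=\cT$. We have $c_j(M+L)=c_j(M)+\pr{\lambda}{\alpha_j}$ and $L_\gamma=L_{s_j\gamma}+n\pr{\lambda}{\alpha_j}$. Hence, for any collection $M$,
\begin{equation}\label{eq shift}
(M+L)''=M''+L.
\end{equation}
The group $\cL$ contains the collection
\[
\zeta_{w\varpi_i}=-\pr{\rho^\vee}{\varpi_i+w\varpi_i}=\pr{\rho^\vee}{\varpi_i-w\varpi_i}-\pr{2\rho^\vee}{\varpi_i}\in\mathbb{Z},
\]
which is the BZ datum of the translated Weyl polytope $Z=\conv(W\rho^\vee)-\rho^\vee$. Since $\alpha_i=\sum_k\pr{h_k}{\alpha_i}\varpi_k$, the left side of \eqref{eq edge} for $\zeta$ equals $-\pr{\rho^\vee}{\alpha_i}=-1$. So for any collection $M$, the sum $M+N\zeta$ satisfies \eqref{eq edge} when $N$ is large.

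\begin{lem}\label{lem T}
{\rm(a)} Two elements of $\cT$ which agree on $\Gamma^j\cup\{\varpi_j\}$ are equal.

{\rm(b)} For each $M\in\cT$ there is a unique $M'=\tf_jM\in\cT$ satisfying \eqref{eq f}. Moreover $(M+L)'=M'+L$ for $L\in\cL$.

{\rm(c)} If $(j,\gamma)$ is exact, then $M'_\gamma=M''_\gamma$ for all $M\in\cT$.
\end{lem}

\begin{proof}
Adding $N\zeta$ and then translating the vertex $\mu_{w_0}$ to the origin, we see that any $M\in\cT$ differs by an element of $\cL$ from the BZ datum of a polytope in $\MV$. In (a), one element of $\cL$ serves for both collections, because $w_0\varpi_i\in\Gamma^j$ for all $i$. By Theorem \ref{thm Kam} the two resulting polytopes have the same image under the injective map $\tf_j$, so they coincide. Part (b) follows from (a) and Theorem \ref{thm Kam}, and (c) follows from (b) and \eqref{eq shift}.
\end{proof}

\begin{prop}\label{prop reduction}
The AM conjecture holds at $j$ if and only if $(j,\gamma)$ is exact for all $\gamma\in\Gamma_j$. If $M'\ne M''$ for some $P=P(M)\in\MV$, then for all large $N$ the polytope $AM_j(P+NZ)$ exists, is strictly contained in $\tf_j(P+NZ)$, and is not an MV polytope.
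\end{prop}

\begin{proof}
If $M'=M''$, then $AM_j(P)=\tf_j(P)$ by Proposition \ref{prop Kam}. Suppose that $M'\neq M''$. The Minkowski sum $P+NZ=P(M+N\zeta)$ belongs to $\MV$. For large $N$ the collection $M''+N\zeta$ satisfies \eqref{eq edge}. By Lemma \ref{lem T}(b), \eqref{eq shift} and Proposition \ref{prop Kam},
\[
\tf_j(P+NZ)=P(M'+N\zeta),\qquad AM_j(P+NZ)=P(M''+N\zeta).
\]
These polytopes are distinct. The first contains the second because $M'\le M''$ (see \cite{JS} or Section \ref{subsec bound}). Since $M'$ and $M''$ agree on $\Gamma^j\cup\{\varpi_j\}$, Lemma \ref{lem T}(a) shows that $M''+N\zeta\notin\cT$.
\end{proof}

\section{MV polytopes and generalized minors}\label{sec minors}

BZ data were related to tropicalized generalized minors in \cite{BZ2} and \cite{Kam2}. Baumann and Gaussent \cite[Section 4.2]{BG} showed that the crystal operators act on MV cycles through root subgroup elements of prescribed valuation. Section \ref{subsec lifts} is a totally positive version of these ideas, arranged for our purposes.

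\subsection{Positive lifts}\label{subsec lifts}
Put $y_i(p)=\exp(pf_i)$ and $\overline{s_i}=\exp(-e_i)\exp(f_i)\exp(-e_i)$. Define $\overline w\in G$ by multiplying the $\overline{s_i}$ along a reduced word of $w$. Write $f_i^{(a)}=f_i^a/a!$. If $e_iv=0$ and $h_iv=dv$, then $\overline{s_i}v=f_i^{(d)}v$ and $f_i^{d+1}v=0$.

Let $V$ be the fundamental representation with highest weight vector $v_{\varpi_i}$, and put $v_{w\varpi_i}=\overline wv_{\varpi_i}$. Let $\xi$ be the linear form on $V$ which is $1$ on $v_{w_0\varpi_i}$ and vanishes on the other weight spaces. Then $g\mapsto\xi(gv_\gamma)$ is the generalized minor $\Delta_{w_0\varpi_i,\gamma}$ of \cite{FZ}. We use the same letter $\xi$ for all $i$.

Call a nonzero vector $v\in V$ \emph{positive} if $\xi(f_{i_1}\cdots f_{i_l}v)\ge0$ for every word $(i_1,\dots,i_l)$, including the empty one. If $v$ is positive, then $f_kv$ is positive or zero. By \cite[Theorem 5.8]{BZ2} and transposition, for any word every generalized minor of $y_{i_1}(p_1)\cdots y_{i_l}(p_l)$ is a polynomial in $p_1,\dots,p_l$ with nonnegative coefficients. Hence all the $v_\gamma$ are positive.

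Let $\tau$ be a variable, and let $\cY$ be the set of products
\[
y=y_{i_1}(\tau^{d_1})\cdots y_{i_l}(\tau^{d_l})\qquad(d_s\in\mathbb{Z})
\]
in which $(i_1,\dots,i_l)$ begins with a reduced word of $w_0$. For such a word, the products $y_{i_1}(p_1)\cdots y_{i_l}(p_l)$ with $p_s\in\mathbb{C}$ are dense in the lower unipotent subgroup $N^-$. For $v\neq0$ the span of $N^-v$ contains the lowest weight vector. So if $v$ is positive, $\xi(yv)$ is a nonzero Laurent polynomial in $\tau$ with nonnegative coefficients. Its order at $\tau=0$ is
\begin{equation}\label{eq nu}
\nu_y(v):=\val\xi(yv)=\min\Bigl\{\sum_sb_sd_s\ \Big|\ \xi(f_{i_1}^{b_1}\cdots f_{i_l}^{b_l}v)\ne0\Bigr\}.
\end{equation}
On such Laurent polynomials, $\val$ takes sums to minima and products to sums. Applying it to the identities between generalized minors, we find that
\[
M(y):=(\nu_y(v_\gamma))_{\gamma\in\Gamma}\in\cT.
\]
We call $y$ a \emph{lift} of $M(y)$.

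For $\gamma\in\Gamma_j$, the \emph{string} of $(j,\gamma)$ is the sequence of positive vectors
\[
v_a=f_j^{(a)}v_\gamma\qquad(0\le a\le n).
\]
It runs from $v_0=v_\gamma$ to $v_n=v_{s_j\gamma}$.

\begin{prop}\label{prop lift}
Let $y\in\cY$, $M=M(y)$ and $c\in\mathbb{Z}$. Then $M(yy_j(\tau^c))=\tf_j^{\,l}M$, where $l=\max\{0,c_j(M)+1-c\}$. For $\gamma\in\Gamma_j$ we have
\begin{equation}\label{eq string}
M(yy_j(\tau^c))_\gamma=\min_{0\le a\le n}\{\nu_y(v_a)+ac\}.
\end{equation}
Moreover, the BZ datum of every polytope in $\MV$ has a lift.
\end{prop}

\begin{proof}
Formula \eqref{eq string} follows from $y_j(p)v_\gamma=\sum_ap^av_a$. For $\gamma=\varpi_j$ its right side is $\min\{M_{\varpi_j},M_{s_j\varpi_j}+c\}=M_{\varpi_j}-l$. For $\gamma\in\Gamma^j$ we have $y_j(p)v_\gamma=v_\gamma$. The first assertion now follows from Lemma \ref{lem T}(a). An element of $\cY$ with all $d_s=0$ lifts the BZ datum of $\{0\}$, and the last assertion follows by induction, taking $c=c_j(M)$ at each step.
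\end{proof}

\subsection{The proof of Theorem \ref{thm bound}}\label{subsec bound}
Choose a lift $y$ of $M$, and write $c=c_j(M)$ and $\nu_a=\nu_y(v_a)$. By Proposition \ref{prop lift},
\[
M_\gamma=\min_a\{\nu_a+a(c+1)\},\qquad M'_\gamma=\min_a\{\nu_a+ac\},\qquad M''_\gamma=\min\{\nu_0,\nu_n+nc\}.
\]
It follows that
\begin{equation}\label{eq crude}
M_\gamma-n\le M'_\gamma\le M''_\gamma\le M_\gamma.
\end{equation}
Let $a$ attain the minimum defining $M'_\gamma$. If $a=n$, then $M'_\gamma=M''_\gamma$. Otherwise $M'_\gamma\ge M_\gamma-a\ge M''_\gamma-(n-1)$. \qed

\subsection{A criterion for exactness}
We call a sequence $(v_0,\dots,v_n)$ of positive vectors \emph{admissible} if
\begin{equation}\label{eq adm}
n\,\nu_y(v_a)\ge(n-a)\,\nu_y(v_0)+a\,\nu_y(v_n)\qquad\text{for all }y\in\cY,\ 0\le a\le n.
\end{equation}

\begin{prop}\label{prop criterion}
A pair $(j,\gamma)$ is exact if and only if its string is admissible. In that case, for all $y\in\cY$ and $c\in\mathbb{Z}$,
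\begin{equation}\label{eq ends}
M(yy_j(\tau^c))_\gamma=\min\{M(y)_\gamma,\ M(y)_{s_j\gamma}+nc\}.
\end{equation}
\end{prop}

\begin{proof}
If \eqref{eq adm} holds, the minimum in \eqref{eq string} is attained at $a=0$ or $a=n$. This gives \eqref{eq ends}, and the case $c=c_j(M(y))$ gives exactness.

Conversely, let $(j,\gamma)$ be exact. Let $y\in\cY$, $M=M(y)$ and $\nu_a=\nu_y(v_a)$, and denote the number \eqref{eq string} by $\phi(c)$. For $c>c_j(M)$ we have $\nu_0=\phi(c)\le\nu_n+nc$, so \eqref{eq ends} holds. For $c\le c_j(M)$, the collection $M(yy_j(\tau^{c+1}))$ has $c_j$ equal to $c$, and $\tf_j$ takes it to $M(yy_j(\tau^c))$. Lemma \ref{lem T}(c) then gives $\phi(c)=\min\{\phi(c+1),\nu_n+nc\}$. By descending induction, \eqref{eq ends} holds for all $c$.

Now replace $\tau$ by $\tau^n$ in $y$, which multiplies each $\nu_a$ by $n$, and take $c=\nu_0-\nu_n$. Comparing \eqref{eq string} with \eqref{eq ends} yields $n\nu_a+a(\nu_0-\nu_n)\ge n\nu_0$. This is \eqref{eq adm}.
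\end{proof}

\section{Proofs of the results: The split case}\label{sec split}

\subsection{Two lemmas in rank two}
Fix $\gamma\in\Gamma_j$ and $k\ne j$. Let $\Pi=\mathbb{R}h_j+\mathbb{R}h_k$, and let $w_{jk}$ be the longest element of $\langle s_j,s_k\rangle$. If $Q\in\MV$ and $x\in Q$, then the coordinates of $x$ in the basis $(h_i)$ lie between those of $\mu_e$ and $0$. Hence $\tf_k^N(\{0\})$ is the segment $[-Nh_k,0]$, and all polytopes $\tf_j^{\,l}\tf_k^N(\{0\})$ lie in $\Pi$.

\begin{lem}\label{lem fail}
Suppose that $\pr{h_k}{\gamma}<0<\pr{h_k}{s_j\gamma}$ and that no coroot in $\Pi$ vanishes on $\gamma$. Then $(j,\gamma)$ is not exact.
\end{lem}

\begin{proof}
Put $\theta_\pm=\gamma/2\pm t\varpi_k$, with $t>0$ so small that each coroot in $\Pi$ has the same sign on $\theta_+$, $\theta_-$ and $\gamma$. We have $\pr{h_j}{\theta_\pm}=n/2$ and $\pr{h_k}{s_j\theta_-}<\pr{h_k}{s_j\theta_+}$. So there are integers $N>0$ and $c$ for which the linear function
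\[
\ell(\theta)=c\pr{h_j}{\theta}-N\pr{h_k}{s_j\theta}
\]
satisfies $\ell(\theta_+)<0<\ell(\theta_-)$.

Let $P=[-Nh_k,0]$, let $y$ be a lift of its BZ datum, and let $Q=\tf_j^{\,l}(P)$ be the polytope with BZ datum $M(yy_j(\tau^c))$. We claim that
\begin{equation}\label{eq support}
m_Q(\theta)\le m_P(\theta),\qquad m_Q(\theta)\le m_P(s_j\theta)+c\pr{h_j}{\theta}
\end{equation}
whenever $\pr{h_j}{\theta}\ge0$. For $\theta\in\Gamma_j$ this follows from \eqref{eq string}. For chamber weights with $\pr{h_j}{\theta}=0$ both are equalities. The claim follows, since all terms are linear on each Weyl chamber.

For $\theta\in\{\theta_+,\theta_-,\gamma\}$ the right sides in \eqref{eq support} are $0$ and $\ell(\theta)$. The edges of $Q$ are parallel to coroots in $\Pi$, so these three functionals are minimized at a common vertex of $Q$. Therefore
\[
m_Q(\gamma)=m_Q(\theta_-)+m_Q(\theta_+)\le\ell(\theta_+)<\min\{0,\ell(\gamma)\}.
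\]
Thus \eqref{eq ends} fails.
\end{proof}

The next lemma transports exactness by the elementary conjugations of simple roots that appear in the work of Howlett \cite{Ho} and Deodhar \cite{De}.

\begin{lem}\label{lem move}
Put $u=w_{jk}s_j$, so that $u\alpha_j=\alpha_{j'}$ with $j'\in\{j,k\}$. If $(j,\gamma)$ is exact and $\pr{h_k}{\gamma}\ge0$, then $(j',u\gamma)$ is exact.
\end{lem}

\begin{proof}
First let $(z_0,\dots,z_n)$ be an admissible sequence of weight vectors whose weights form an arithmetic progression, and suppose that $e_iz_a=0$ for all $a$. The eigenvalue $d_a$ of $h_i$ on $z_a$ is an affine function of $a$, and $\overline{s_i}z_a=f_i^{(d_a)}z_a$ is positive. For $y\in\cY$ and large $N$,
\[
\nu_{yy_i(\tau^{-N})}(z_a)=\min_{0\le b\le d_a}\{\nu_y(f_i^{(b)}z_a)-Nb\}=\nu_y(\overline{s_i}z_a)-Nd_a.
\]
Adding an affine function of $a$ does not affect \eqref{eq adm}. Hence the sequence $(\overline{s_i}z_a)_a$ is admissible.

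Now consider the string $(v_a)$ of $(j,\gamma)$, which is admissible by Proposition \ref{prop criterion}. The extremal vector $v_\gamma$ is killed by $e_j$ and $e_k$, so it is a highest weight vector for the subalgebra of rank two attached to $j,k$. For weight reasons, each $v_a$ is killed by the root vectors of all positive roots $\beta\ne\alpha_j$ of this subalgebra. These $\beta$ are exactly the positive roots that $u$ makes negative.

Choose a reduced expression $u=s_{k_m}\cdots s_{k_1}$ and put $u_t=s_{k_t}\cdots s_{k_1}$. Each $u_{t-1}^{-1}\alpha_{k_t}$ is one of the roots $\beta$, so $e_{k_t}$ kills all the vectors $\overline{u_{t-1}}v_a$. By the first paragraph and induction on $t$, the sequence $(\overline uv_a)_a$ is admissible. Since $u\alpha_j=\alpha_{j'}$, the vector $\overline uv_a$ is a nonzero multiple of $f_{j'}^{(a)}v_{u\gamma}$. So the string of $(j',u\gamma)$ is admissible, and Proposition \ref{prop criterion} applies.
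\end{proof}

\subsection{The proof of Theorem \ref{thm weights} in the split case}\label{subsec split}
Assume that $\g$ is not of type $G_2$. Suppose that some pair $(j,\gamma)$ is both split and exact, and choose one with $\pr{\rho^\vee}{s_j\gamma}$ minimal. Put
\[
\delta=\gamma-\tfrac n2\alpha_j=s_j\gamma+\tfrac n2\alpha_j.
\]
We claim that
\begin{equation}\label{eq delta}
\pr{h_k}{\delta}\le0\ \text{ for all }k,\qquad
\pr{h_k}{\delta}\le-\tfrac n2\ \text{ if a simple bond joins $k$ to $j$}.
\end{equation}
We have $\pr{h_j}{\delta}=0$, so let $k\ne j$. There are three cases.

Case 1: $\pr{h_k}{s_j\gamma}\le0$. Then $\pr{h_k}{\delta}\le\frac n2\pr{h_k}{\alpha_j}$, which gives \eqref{eq delta} for $k$.

Case 2: $\pr{h_k}{s_j\gamma}>0$ and $\pr{h_k}{\gamma}\ge0$. The pair $(j',u\gamma)$ of Lemma \ref{lem move} is exact, and it is split because $uh_j=h_{j'}$. Moreover $s_{j'}u\gamma=us_j\gamma=w_{jk}\gamma$. This is the lowest element of the $\langle s_j,s_k\rangle$-orbit of $\gamma$, and it differs from $s_j\gamma$ because $\pr{h_k}{s_j\gamma}>0$. This contradicts minimality, so the case does not occur.

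Case 3: $\pr{h_k}{\gamma}<0<\pr{h_k}{s_j\gamma}$. Then $j$ and $k$ are adjacent, and none of $h_j$, $h_k$, $s_jh_k$ vanishes on $\gamma$. By Lemma \ref{lem fail}, another positive coroot $h\in\Pi$ does. So the bond is double, and $h$ is the fourth positive coroot in $\Pi$, which is fixed by $s_j$. Both $h$ and $h_j$ vanish on $\delta$, hence so does $h_k$. This completes the proof of \eqref{eq delta}.

Write $h_j=h+h'$ as in the definition of a split pair. The three coroots have equal length, so $\pr{h}{\alpha_j}=1$. Since $0<\pr{h}{\gamma}<n$, we get $|\pr{h}{\delta}|<n/2$. The coefficients of $h$ in the basis $(h_k)$ are integers of the same sign. By \eqref{eq delta}, the support of $h$ therefore contains no node joined to $j$ by a simple bond.

Let $J$ be the union of this support and $\{j\}$. It is connected, because $\pr{h}{\alpha_j}\neq0$, and $j$ lies on no simple bond of $J$. So either $J=\{j\}$, or $J$ has type $B$ or $C$ and $\alpha_j$ is its only simple root of that length. In both cases every coroot of $J$ with the same length as $h_j$ is either $\pm h_j$ or orthogonal to $h_j$. This contradicts $\pr{h}{\alpha_j}=1$. Hence no split pair is exact. \qed

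\subsection{Sharpness, and a counterexample for type $D_4$}\label{subsec example}
Suppose that a simple bond joins $j$ and $k$, that $n\ge2$, and that $\pr{h_k}{\gamma}=-1$. For $P=[-nh_k,0]$ we have
\[
c_j(M)=n-1,\qquad M_\gamma=0,\qquad M_{s_j\gamma}=-n(n-1),
\]
so $M''_\gamma=0$. On $\Pi$ the weight $\gamma$ agrees with $(n-1)\varpi_j+s_k\varpi_k$. The vertex $\mu'_{s_k}$ of $\tf_j(P)$ lies in $\Pi$, and hence
\[
M'_\gamma\le\pr{\mu'_{s_k}}{\gamma}=(n-1)M'_{\varpi_j}+M'_{s_k\varpi_k}\le-(n-1).
\]
Thus the upper bound of Theorem \ref{thm bound} is attained.

This situation occurs in type $E_8$ for each $n=2,\dots,6$, and no type has $n>6$. Indeed, let $i$ be the branch node, and let $h$ be a coroot of minimal height with $\pr{h}{\varpi_i}=n$. Then $\pr{h}{\alpha_l}\le0$ for $l\ne i$, so $\pr{h}{\alpha_i}=1$. Thus $h,-h_i$ form a base of the system of coroots in their span, and some $w\in W$ takes them to simple coroots $h_j,h_k$. We may then take $\gamma=w\varpi_i$.

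Now let $\g$ be of type $D_4$, $j=1$, $k=2$ and $\gamma=\alpha_1$. Then $P=[-2h_2,0]$ is the polytope of \cite[Section 5.4]{JS}, where it is shown that $AM_1(P)=\tf_1(P)$. As $\alpha_1$ is the only chamber weight with $n=2$, the difference $M''-M'$ is $1$ at $\alpha_1$ and $0$ elsewhere. So the left side of \eqref{eq edge} for $M''$ is at most $1$, and $N=1$ suffices in Proposition \ref{prop reduction}. Hence
\[
[-2h_2,0]+\conv(W\rho^\vee)-\rho^\vee
\]
is a counterexample to the AM conjecture in type $D_4$.

\subsection{The proof of Theorem \ref{thm D}}
Let $\sigma$ be a signed sum of $p\le r-3$ distinct basis vectors. Let $a,b,c\in\{\pm\epsilon_1,\dots,\pm\epsilon_r\}$ involve three further distinct indices, and suppose that $a-b$ and $b-c$ are positive roots. Then
\begin{equation}\label{eq three}
M'_{\sigma+b}+M'_{\sigma+a+c}=\min\{M'_{\sigma+a}+M'_{\sigma+b+c},\ M'_{\sigma+c}+M'_{\sigma+a+b}\}.
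\end{equation}
To see this when $p<r-3$, choose $w\in W$ taking $\epsilon_1,\dots,\epsilon_{p+3}$ to the terms of $\sigma$ followed by $a,b,c$. Then \eqref{eq three} is \eqref{eq TP} at $(w,p+1,p+2)$. When $p=r-3$ we choose $w$ in the same way, except that $w\epsilon_r=\pm c$. Take $k\in\{r-1,r\}$ with $w\alpha_k=b-c$. Adding $M'_{(\sigma+a+b+c)/2}$ to both sides of \eqref{eq TP} at $(w,r-2,k)$ gives \eqref{eq three}.

By \eqref{eq f} and Theorem \ref{thm bound}, $M'$ and $M''$ agree at all chamber weights with $n\le1$. These include the spin weights. Hence they also agree at all signed sums of $r-1$ basis vectors.

In case (1) we have $x_q>j+1$, so $\eta-\epsilon$ and $\epsilon-\eta'$ are positive roots. The formula is \eqref{eq three} with $\sigma=\gamma-\alpha_j$ and $(a,b,c)=(\eta,\epsilon,\eta')$.

In case (2) all the $x_s$ are smaller than the index of $\eta'$. We have $A_{s,t}=M'_{\gamma_{s,t}-\eta'}$. Put $H_{s,t}=M'_{\gamma_{s,t}}-A_{s,t}$ for $s+t\le q-1$. For $s+t\le q-2$, apply \eqref{eq three} with $\sigma=\gamma_{s,t}-\eta'$ and $(a,b,c)=(\epsilon_{x_{s+1}},\eta',-\epsilon_{x_{q-t}})$. The result is
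\[
M'_{\gamma_{s,t}}+A_{s+1,t+1}=\min\{A_{s+1,t}+M'_{\gamma_{s,t+1}},\ A_{s,t+1}+M'_{\gamma_{s+1,t}}\},
\]
that is, $H_{s,t}=E_{s,t}+\min\{H_{s+1,t},H_{s,t+1}\}$. If $s+t=q-1$, then $\gamma_{s,t}$ is a signed sum of $r-1$ basis vectors, so $H_{s,t}=M''_{\gamma_{s,t}}-A_{s,t}$. Expanding the recursion from $(0,0)$ proves the formula. \qed

\section{Proofs of the results: The non-split case and type $G_2$}\label{sec nonsplit}

Pairs with $n=1$ are exact by Theorem \ref{thm bound}, so we only have to consider $n\ge2$. We will use the following observation: if two Laurent polynomials satisfy $0<F(\tau)\le F_1(\tau)$ for all real $\tau>0$, then $\val F\ge\val F_1$.

\subsection{The short simple root in types $B$ and $G_2$}

\begin{lem}\label{lem short}
Let $\g$ be of type $B_m$, $m\ge2$, or $G_2$, and let $\alpha_j$ be the short simple root. Then $(j,\alpha_j)$ is exact.
\end{lem}

\begin{proof}
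The string $(v_0,v_1,v_2)$ lies in the fundamental representation whose weights are the short roots and $0$. Let $g$ be any product of elements $y_k(p)$ with real $p>0$. Put
\[
z_a=\xi(gv_a)\ge0,\qquad D(g)=4z_0z_2-z_1^2.
\]
Multiplying $g$ on the right by $y_j(p)$ replaces $(z_0,z_1,z_2)$ by
\[
(z_0+pz_1+p^2z_2,\ z_1+2pz_2,\ z_2),
\]
and leaves $D$ unchanged. For $k\ne j$ we have $f_kv_1=0$, since the long root $-\alpha_k$ is not a weight. So multiplying by $y_k(p)$ fixes $z_1$, while by positivity it does not decrease $z_0$ or $z_2$. As $D(1)=0$, we conclude that $D(g)\ge0$. Hence $2\nu_y(v_1)\ge\nu_y(v_0)+\nu_y(v_2)$ for all $y\in\cY$, and Proposition \ref{prop criterion} applies.
\end{proof}

\subsection{The proof of Theorem \ref{thm weights} in the non-split case}
In this subsection $\g$ is not of type $G_2$. For $J\subseteq I$, let $W_J=\langle s_k\mid k\in J\rangle$.

\begin{lem}\label{lem nonsplit}
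Suppose that $(j,\gamma)$ is not split and $n\ge2$. Then $\gamma=w\varpi_i$ for some $w\in W$ and $i\in I$ with the following property: there is a subdiagram $J\ni i$ of type $B_m$, $m\ge2$, such that $\beta=w^{-1}\alpha_j$ is a short root of $J$ and $\pr{h_k}{\beta}=\pr{h_k}{\varpi_i}$ for all $k\in J$. In particular, $\g$ is not simply-laced.
\end{lem}

\begin{proof}
Write $\gamma=w\varpi_i$, choosing $w$ so that the coroot $h=w^{-1}h_j=\sum_km_kh_k$ has minimal height. Then $m_i=n$, so $h$ is positive and $h\neq h_i$. Let $J$ be its support. For $k\ne i$ we may replace $w$ by $ws_k$, so minimality gives $\pr{h}{\alpha_k}\le0$, or equivalently $\pr{h_k}{\beta}\le0$. From
\begin{equation}\label{eq two}
2=\pr{h}{\beta}=n\pr{h_i}{\beta}+\sum_{k\in J\setminus\{i\}}m_k\pr{h_k}{\beta}
\end{equation}
we get $\pr{h_i}{\beta}>0$. If $h$ and $h_i$ had the same length, then $h=h_i+s_ih$. Both summands are positive on $\varpi_i$, so applying $w$ would show that $(j,\gamma)$ is split. Thus $h$ and $h_i$ have different lengths.

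In a root system of type $B$ or $C$, a short root has coefficient at most $1$ on a long simple root, and a long root has coefficient at most $2$ on a short simple root. In type $F_4$ there are six exceptions \cite[Plate VIII]{Bou}. Listing the coefficients with the two long simple roots first, they are the short roots $1221$, $1231$, $1232$ at the second node, and the long roots $1242$, $1342$, $2342$ at the third node.

Apply this to the system of coroots. By minimality, the only exceptions to consider are
\[
h=1221=1110+0111\qquad\text{and}\qquad h=1242=1120+0122.
\]
In each, both summands have the length of $h$ and a positive coefficient at the node concerned, so $(j,\gamma)$ would be split.

It follows that $h$ is long, $h_i$ is short and $n=2$. Hence $\pr{h_i}{\beta}=1$, and \eqref{eq two} forces $\pr{h_k}{\beta}=0$ for $k\in J\setminus\{i\}$. So $\beta$ is the dominant short root of $J$, and it is the fundamental weight of $J$ attached to the long simple root $\alpha_i$. In types $C_m$, $m\ge3$, and $F_4$, the dominant short root is the fundamental weight attached to a short simple root. Therefore $J$ has type $B_m$.
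\end{proof}

Let $(j,\gamma)$, $w$ and $J$ be as in the lemma. We prove exactness by restricting to a face of type $J$. Write $w=w_1u$, where $u\in W_J$ and $w_1$ has minimal length in $wW_J$. Then $w_1$ preserves the sign of every root of $J$. Since $w_1(u\beta)=\alpha_j$ is simple, $u\beta$ is a positive root of $J$ which is not a sum of two positive roots of $J$. So $u\beta=\alpha_{j'}$ is the short simple root of $J$, and $s_jw_1=w_1s_{j'}$.

Let $\varpi_k^J$, $k\in J$, be the fundamental weights of $J$. Note that $u\varpi_i^J=\alpha_{j'}$. Given $P(M)\in\MV$, define collections on the chamber weights of $J$ by
\[
F_{x\varpi_k^J}=M_{w_1x\varpi_k},\qquad \widehat F_{x\varpi_k^J}=M'_{w_1x\varpi_k}\qquad(x\in W_J,\ k\in J).
\]
We have $xs_k>x$ if and only if $w_1xs_k>w_1x$. So $F$ and $\widehat F$ satisfy the tropical Pl\"ucker relations of type $B_m$. Since $w_1h_{j'}=h_j$, they agree at all chamber weights on which $h_{j'}$ is nonpositive. Furthermore $\pr{h_j}{w_1\varpi_{j'}}=1$. Writing $\varpi=\varpi_{j'}^J$, we get from Theorem \ref{thm bound} and \eqref{eq crude}
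\[
\widehat F_\varpi=\min\{F_\varpi,\ F_{s_{j'}\varpi}+c_j(M)\}\in\{F_\varpi,\ F_\varpi-1\}.
\]

If $\widehat F_\varpi=F_\varpi$, then $\widehat F=F$ by Lemma \ref{lem T}(a). So $M'_\gamma=M_\gamma$, and \eqref{eq crude} gives $M'_\gamma=M''_\gamma$.

If $\widehat F_\varpi=F_\varpi-1$, then $\widehat F=\tf_{j'}F$ and $c_{j'}(F)=c_j(M)$. By Lemmas \ref{lem short} and \ref{lem T}(c),
\[
M'_\gamma=\widehat F_{\alpha_{j'}}=\min\{F_{\alpha_{j'}},\ F_{-\alpha_{j'}}+2c_{j'}(F)\}=\min\{M_\gamma,\ M_{s_j\gamma}+2c_j(M)\}=M''_\gamma.
\]

Thus every non-split pair is exact. Together with Section \ref{subsec split}, this proves Theorem \ref{thm weights} outside type $G_2$. The assertion on simply-laced $\g$ follows from the last sentence of Lemma \ref{lem nonsplit}. \qed

\subsection{The proof of Theorem \ref{thm weights} for type $G_2$}
Here $\alpha_1$ is short, $\alpha_2$ is long, and the chamber weights are the twelve roots. The pairs with $n\ge2$ are
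\[
(1,\alpha_1),\qquad(1,3\alpha_1+\alpha_2),\qquad(1,-\alpha_2),\qquad(2,\alpha_2).
\]
The first is exact by Lemma \ref{lem short}. The strings of the other three lie in the adjoint representation $V$, and we show that they are admissible.

The seven-dimensional representation $U$ has a basis $u_1,\dots,u_7$ of weights
\[
2\alpha_1+\alpha_2,\quad\alpha_1+\alpha_2,\quad\alpha_1,\quad0,\quad-\alpha_1,\quad-\alpha_1-\alpha_2,\quad-2\alpha_1-\alpha_2.
\]
We scale it so that $f_1u_a=u_{a+1}$ for $a=1,3,4,6$ and $f_2u_a=u_{a+1}$ for $a=2,5$. All other $f_ku_a$ are zero. We have $\bigwedge^2U\cong V\oplus U$. Normalize the projection onto $V$ so that its composite with $\xi$ is the coefficient of $u_6\wedge u_7$. For $a<b$ let $u_{ab}\in V$ be the image of $u_a\wedge u_b$.

The operators $f_1,f_2$ have nonnegative matrices in the basis $(u_a\wedge u_b)_{a<b}$, and $u_6\wedge u_7$ can be reached from every basis vector. Hence all $u_{ab}$ are positive, and in particular nonzero. Fix $y\in\cY$, and put $p_{ab}=\xi(yu_{ab})$ and $\nu_{ab}=\val p_{ab}$. The $p_{ab}$ are the maximal minors of the last two rows of the matrix of $y$ on $U$. So $p_{ac}p_{bd}=p_{ab}p_{cd}+p_{ad}p_{bc}$ for $a<b<c<d$, and therefore
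\begin{equation}\label{eq G2}
\nu_{ac}+\nu_{bd}\le\nu_{ad}+\nu_{bc}\qquad(a<b<c<d).
\end{equation}
The root spaces of $V$ are lines, so
\[
\nu_{14}=\nu_{23},\qquad\nu_{15}=\nu_{24},\qquad\nu_{37}=\nu_{46},\qquad\nu_{47}=\nu_{56}.
\]

Case 1: $(1,3\alpha_1+\alpha_2)$. Up to scalars the string is $(u_{13},u_{14},u_{15},u_{25})$. Taking $(a,b,c,d)=(1,2,3,4)$ and $(1,2,4,5)$ in \eqref{eq G2} gives
\[
\nu_{13}+\nu_{15}\le2\nu_{14},\qquad\nu_{14}+\nu_{25}\le2\nu_{15}.
\]
So $a\mapsto\nu_y(v_a)$ is concave, which implies \eqref{eq adm}.

Case 2: $(1,-\alpha_2)$. Up to scalars the string is $(u_{36},u_{37},u_{47},u_{57})$. The quadruples $(3,4,6,7)$ and $(4,5,6,7)$ give
\[
\nu_{36}+\nu_{47}\le2\nu_{37},\qquad\nu_{37}+\nu_{57}\le2\nu_{47},
\]
and \eqref{eq adm} follows in the same way.

Case 3: $(2,\alpha_2)$. Up to scalars the string is $(u_{25},u_{26}+u_{35},u_{36})$. We have $\xi(u_{26})=\xi(u_{35})=0$ and $f_2u_{26}=f_2u_{35}=u_{36}$. The vectors $f_1u_{26}=u_{27}$ and $f_1u_{35}=u_{45}$ are nonzero and have weight $-\alpha_1$, so they are proportional. Hence for any word, $\xi(f_{i_1}\cdots f_{i_l}u_{26})$ vanishes if and only if $\xi(f_{i_1}\cdots f_{i_l}u_{35})$ does. By \eqref{eq nu}, $\nu_{26}=\nu_{35}=\nu_y(u_{26}+u_{35})$. The quadruple $(2,3,5,6)$ now gives
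\[
\nu_{25}+\nu_{36}\le2\nu_y(u_{26}+u_{35}),
\]
which is \eqref{eq adm}.

By Proposition \ref{prop criterion} all three pairs are exact. This completes the proof of Theorem \ref{thm weights}. \qed

\subsection{The proof of Theorem \ref{thm main}}
By Proposition \ref{prop reduction} and Theorem \ref{thm weights}, the conjecture holds at both nodes of $G_2$. In the other types it holds at $j$ if and only if no pair $(j,\gamma)$ is split.

In type $A$ we always have $n\le1$, so no pair is split. Suppose that $\g$ is not of type $A$ or $G_2$ and that $\alpha_j$ is the only simple root of its length. Then $\g$ has type $B$ or $C$, and any two coroots of the same length as $h_j$ are proportional or orthogonal. Again no pair $(j,\gamma)$ is split.

In the remaining cases $\g$ is not of type $A$, and a simple bond joins $j$ to some node $k$. The dominant root in $W\alpha_j$ is then a fundamental weight. Indeed, it is $\varpi_2$ for the long roots of $B_r$ and the short roots of $C_r$, $r\ge3$, and every dominant root is fundamental in types $D$, $E$ and $F_4$. So $\alpha_j\in\Gamma_j$. In the decomposition
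\[
h_j=(h_j+h_k)+(-h_k),
\]
both summands are coroots of the same length as $h_j$, and both take the value $1$ on $\alpha_j$. Hence $(j,\alpha_j)$ is split and the conjecture fails at $j$. The polytopes $P+NZ$ of Proposition \ref{prop reduction} give the required infinite family. \qed

\end{document}
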